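\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\oA}{{\boldsymbol{A}}}
\newcommand{\oI}{{\boldsymbol{I}}}
\newcommand{\oU}{{\boldsymbol{U}}}
\newcommand{\oV}{{\boldsymbol{V}}}
\newcommand{\omu}{{\boldsymbol{\mu}}}
\newcommand{\IE}{{\rm IE}}
\newcommand{\ext}{{\rm ext}\,}
\newcommand{\cco}{\overline{\rm co}}

\begin{document}

\title[IE-tuples of induced actions]{IE-tuples of induced actions and the number of shattered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a countable amenable group act on a compact metrizable space $X$. Li and Liu proved that the IE-tuples of the induced action on the probability measures on $X$ form the closed convex hull of the IE-tuples of $X$. We give a short proof that starts from the definition of IE-tuples and treats all lengths at once. Its combinatorial part is one inequality for the number of shattered sets, proved by induction on the number of coordinates. The inequality also yields the key lemma of Li and Liu.
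\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-intro}

Consider a continuous action of a countably infinite amenable group $\Gamma$ on a compact metrizable space $X$. Pushing measures forward, we obtain an action of $\Gamma$ on the compact convex set $\cM(X)$ of Borel probability measures on $X$, which contains $X$ as the set of Dirac measures. The comparison of these two actions goes back to Bauer and Sigmund \cite{BS}. A central result, due to Glasner and Weiss \cite{GW}, is that zero topological entropy passes from $X$ to $\cM(X)$.

Blanchard's entropy pairs \cite{Blanchard} make it possible to ask where in a space the entropy is located. By the work of Huang and Ye \cite{HY} and of Kerr and Li \cite{KL07}, entropy pairs, and more generally entropy tuples, are the non-diagonal IE-tuples. The latter are defined in terms of combinatorial independence (see Section~\ref{SS-IE}). Write $\IE_k(X)$ for the set of IE-tuples of length $k$, and $\mu^{(1)},\dots,\mu^{(k)}$ for the marginals of a measure $\mu$ on $X^k$. Li and Liu \cite[Theorem 1.1]{LL} found the following local form of the Glasner--Weiss theorem.

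\begin{theorem}[Li--Liu] \label{T-main}
For every $k\in\Nb$ we have:
\begin{enumerate}
\item $\IE_k(\cM(X))$ equals the closed convex hull of $\IE_k(X)$ in $\cM(X)^k$.
\item The set of extreme points of $\IE_k(\cM(X))$ is $\IE_k(\cM(X))\cap X^k$, and this set equals $\IE_k(X)$.
\item $\IE_k(\cM(X))=\{(\mu^{(1)},\dots,\mu^{(k)}):\mu\in\cM(\IE_k(X))\}$.
\end{enumerate}
\end{theorem}

The difficulty is to show that every IE-tuple of $\cM(X)$ lies in the closed convex hull. Li and Liu do this with a new combinatorial lemma \cite[Lemma 1.8]{LL}. Its proof combines a discretization, a large deviation estimate for joins of partitions, and the covering lemma of Kerr and Li \cite[Lemma 3.3]{KL07}, which in turn rests on the Karpovsky--Milman extension \cite{KM} of the Sauer--Perles--Shelah lemma. They then invoke the theorem of Kerr and Li that closed sets with positive independence density contain an IE-tuple. We know of no other proof of Theorem~\ref{T-main}. Liu and Qiao \cite{LQ} have since used the case $k=2$ of the method for relative entropy, and Xie, Chen and Zhou \cite{XCZ} have estimated covering numbers of $\cM(X)$ by means of empirical measures.

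The purpose of this note is to prove Theorem~\ref{T-main} without any of these ingredients. Beyond basic properties of $\cM(X)$, we quote only the Hahn--Banach separation theorem and Milman's converse to the Krein--Milman theorem. All the combinatorics is in the lemma below.

Put $[k]=\{1,\dots,k\}$. Let $Y$ be a set, $Z$ a finite set, $S\subseteq Y^Z$, and $\oA=(A_1,\dots,A_k)$ a tuple of subsets of $Y$. We say that $J\subseteq Z$ is {\it $\oA$-shattered by $S$} if for each $\sigma:J\to[k]$ some $y\in S$ satisfies $y(z)\in A_{\sigma(z)}$ for all $z\in J$. Given bounded functions $g_1,\dots,g_k:Y\to[0,\infty)$, we put
$$W(S)=\frac{1}{k^{|Z|}}\sum_{\psi\in[k]^Z}\ \sup_{y\in S}\ \prod_{z\in Z}g_{\psi(z)}(y(z)).$$
Throughout, an empty supremum is $0$ and an empty product is $1$.

\begin{lemma} \label{L-key}
Let $\cA$ be a finite family of $k$-tuples of subsets of a set $Y$, let $C>0$, and let $g_1,\dots,g_k:Y\to[0,C]$ satisfy
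\begin{equation} \label{E-hyp}
\sum_{j\in[k]}g_j(x_j)\le k\quad\text{for all }(x_1,\dots,x_k)\in Y^k\setminus\bigcup_{\oA\in\cA}A_1\times\cdots\times A_k.
\end{equation}
Then for each $\varepsilon>0$ there is a $c>0$ with the following property. If $Z$ is a nonempty finite set and $S\subseteq Y^Z$ has $W(S)\ge e^{\varepsilon|Z|}$, then for some $\oA\in\cA$ there is a set $J\subseteq Z$ with $|J|\ge c|Z|$ that is $\oA$-shattered by $S$.
\end{lemma}

The lemma is made to fit the definition of IE-tuples: a compact set containing no IE-tuple is covered by finitely many boxes of zero independence density, and these boxes will be $\cA$. This is why no existence theorem for IE-tuples is needed. To prove the lemma we bound $W(S)$ directly by a large power of the number of shattered sets, removing one coordinate at a time.

Counting shattered sets by induction is Pajor's approach to the Sauer--Perles--Shelah lemma \cite{Pajor}. It was developed for real-valued functions by Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH} and by Mendelson and Vershynin \cite{MV}. Closest to our argument is the disambiguation of partial concept classes by Alon, Hanneke, Holzman and Moran \cite{AHHM}, where the number of shattered sets serves as a potential that drops by a fixed factor whenever a coordinate takes an unexpected value. Inequality \eqref{E-drop} below is their observation, written for $k$ labels. What we add is the bound for $W(S)$ in Lemma~\ref{L-count} and its use in dynamics. The soft parts of the proof follow \cite{LL}: the convexity of $\IE_k(\cM(X))$, the use of separation and averaging, and the passage from (1) to (2) and (3).

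Section~\ref{S-prelim} contains definitions and one standard use of amenability. Lemma~\ref{L-key} and Theorem~\ref{T-main} are proved in Section~\ref{S-IE}. In Section~\ref{S-LL}, which is not needed for Theorem~\ref{T-main}, we deduce \cite[Lemma 1.8]{LL} from Lemma~\ref{L-key}.

\section{Preliminaries} \label{S-prelim}

We write $\cF(\Gamma)$ for the collection of nonempty finite subsets of $\Gamma$, and $\mu(f)$ for $\int f\,d\mu$. Thus $(s\mu)(f)=\int f(sx)\,d\mu(x)$ for $s\in\Gamma$. Amenability of $\Gamma$ will be used only in the following form: for each $K\in\cF(\Gamma)$ there is an $F\in\cF(\Gamma)$ with $|KF|\le2|F|$.

\subsection{Convex sets} \label{SS-convex}

We regard $\cM(X)^k$ as a compact convex subset of $(C(X)^*)^k$ with the weak$^*$ topology. Its extreme points are the points of $X^k$. Let $P\subseteq\cM(X)^k$ be closed, with closed convex hull $\cco(P)$. By the Hahn--Banach theorem \cite[Theorems IV.3.9 and V.1.3]{Conway}, if $P\neq\emptyset$ and $(\mu_1,\dots,\mu_k)\notin\cco(P)$, then there are $h_1,\dots,h_k\in C(X)$ with
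$$\max_{(\nu_1,\dots,\nu_k)\in P}\sum_{j\in[k]}\nu_j(h_j)<\sum_{j\in[k]}\mu_j(h_j).$$
By Milman's theorem \cite[Theorem V.7.8]{Conway}, the set $\ext\cco(P)$ of extreme points of $\cco(P)$ is contained in $P$.

\subsection{IE-tuples} \label{SS-IE}

Let $\oA=(A_1,\dots,A_k)$ be a tuple of subsets of $X$. A finite set $J\subseteq\Gamma$ is an {\it independence set} for $\oA$ if it is empty or $\bigcap_{s\in J}s^{-1}A_{\sigma(s)}\neq\emptyset$ for all $\sigma:J\to[k]$. Subsets and right translates of independence sets are again independence sets. Let $\varphi_\oA(F)$ be the largest size of an independence set for $\oA$ inside $F$. The {\it independence density} of $\oA$ is
$$\oI(\oA)=\inf_{F\in\cF(\Gamma)}\frac{\varphi_\oA(F)}{|F|}.$$
A point of $X^k$ is an {\it IE-tuple} if $\oI(U_1,\dots,U_k)>0$ for each of its product neighborhoods $U_1\times\cdots\times U_k$. So a point that is not an IE-tuple lies in an open box $A_1\times\cdots\times A_k$ with $\oI(\oA)=0$. Such a box contains no IE-tuple, whence $\IE_k(X)$ is closed. The same definitions apply to $\cM(X)$.

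The next fact is standard (compare \cite[page 287]{KL16}).

\begin{lemma} \label{L-Folner}
Let $\cA$ be a finite family of $k$-tuples of subsets of $X$, and let $\delta>0$. If $\oI(\oA)=0$ for all $\oA\in\cA$, then some $F\in\cF(\Gamma)$ satisfies $\varphi_\oA(F)<\delta|F|$ for all $\oA\in\cA$.
\end{lemma}
\begin{proof}
For each $\oA\in\cA$ choose $K_\oA\in\cF(\Gamma)$ with $\varphi_\oA(K_\oA)<\delta|K_\oA|/2$. By amenability there is an $F\in\cF(\Gamma)$ with $|K_\oA^{-1}F|\le2|F|$ for all $\oA\in\cA$. If $J\subseteq F$ is an independence set for $\oA$, then double counting gives
$$|J|\,|K_\oA|=\sum_{t\in K_\oA^{-1}F}|Jt^{-1}\cap K_\oA|\le2|F|\,\varphi_\oA(K_\oA)<\delta|F|\,|K_\oA|.\qedhere$$
\end{proof}

\section{IE-tuples of $\cM(X)$} \label{S-IE}

\subsection{Convexity of $\IE_k(\cM(X))$}

We begin with the easy inclusion.

\begin{lemma} \label{L-convex}
The set $\IE_k(\cM(X))$ is convex and contains $\cco(\IE_k(X))$.
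\end{lemma}
\begin{proof}
Let $\omu,\omu'\in\IE_k(\cM(X))$ and $t\in[0,1]$, and let $U_1\times\cdots\times U_k$ be a neighborhood of $t\omu+(1-t)\omu'$. Choose neighborhoods $V_1\times\cdots\times V_k$ of $\omu$ and $V'_1\times\cdots\times V'_k$ of $\omu'$ with $tV_j+(1-t)V_j'\subseteq U_j$ for all $j$. Any $F\in\cF(\Gamma)$ contains an independence set $E$ for $\oV$ with $|E|\ge\oI(\oV)|F|$, and $E$ contains an independence set $J$ for $\oV'$ with $|J|\ge\oI(\oV')|E|$. Then $J$ is an independence set for both $\oV$ and $\oV'$. Since the action is affine, it is one for $\oU$. Hence $\oI(\oU)\ge\oI(\oV)\oI(\oV')>0$, which proves convexity.

An independence set for $(U_1\cap X,\dots,U_k\cap X)$ is also one for $\oU$, so $\IE_k(X)\subseteq\IE_k(\cM(X))$. The latter set is closed and convex, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{L-key}}

In this subsection $Y$, $\cA$, $C$ and $g_1,\dots,g_k$ are as in Lemma~\ref{L-key}. Put $m=|\cA|$ and $\theta=1-\frac{1}{2k}$. For $S\subseteq Y^Z$, let $N_\oA(S)$ be the number of subsets of $Z$ that are $\oA$-shattered by $S$; the empty set is counted exactly when $S\neq\emptyset$. Put $N(S)=\prod_{\oA\in\cA}N_\oA(S)$.

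\begin{lemma} \label{L-count}
For every $q>0$, every finite set $Z$ and every $S\subseteq Y^Z$,
$$W(S)\le(1+Cm\theta^q)^{|Z|}\,N(S)^q.$$
\end{lemma}
\begin{proof}
We use induction on $|Z|$. If $Z=\emptyset$, then either $S=\emptyset$ and $W(S)=0$, or both sides equal $1$. Now fix $z\in Z$, and for $B\subseteq Y$ put
$$S_B=\{y|_{Z\setminus\{z\}}:y\in S,\ y(z)\in B\}\subseteq Y^{Z\setminus\{z\}}.$$
A set $\oA$-shattered by $S_B$ is $\oA$-shattered by $S$, so $N_\oA(S_B)\le N_\oA(S)$.

Let $\oA\in\cA$. If $J\subseteq Z\setminus\{z\}$ is $\oA$-shattered by all of $S_{A_1},\dots,S_{A_k}$, then both $J$ and $J\cup\{z\}$ are $\oA$-shattered by $S$. So there are at most $N_\oA(S)/2$ such sets $J$. Every other set counted by $N_\oA(S)$ is $\oA$-shattered by at most $k-1$ of the $S_{A_j}$. Therefore
\begin{equation} \label{E-drop}
\sum_{j\in[k]}N_\oA(S_{A_j})\le(k-1)N_\oA(S)+\tfrac12N_\oA(S)=k\theta N_\oA(S).
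\end{equation}
Thus one of the sets $A_1,\dots,A_k$, which we call $B(\oA)$, satisfies $N_\oA(S_{B(\oA)})\le\theta N_\oA(S)$. The other factors of $N$ do not increase, so $N(S_{B(\oA)})\le\theta N(S)$.

Put $L=Y\setminus\bigcup_{\oA\in\cA}B(\oA)$ and $a_j=\sup_{x\in L}g_j(x)$. For each $\oA\in\cA$ the set $L$ misses one side of the box $A_1\times\cdots\times A_k$, so $L^k$ misses the box. By \eqref{E-hyp} we get $\frac1k\sum_ja_j\le1$.

For $y\in S$, either $y(z)\in L$ and $g_{\psi(z)}(y(z))\le a_{\psi(z)}$, or $y(z)$ lies in some $B(\oA)$ and $g_{\psi(z)}(y(z))\le C$. We bound the supremum over $S$ by the sum of the suprema over these $m+1$ cases, and average over $\psi(z)$ and $\psi|_{Z\setminus\{z\}}$ separately. This gives
$$W(S)\le\Big(\frac1k\sum_{j\in[k]}a_j\Big)W(S_L)+C\sum_{\oA\in\cA}W(S_{B(\oA)}).$$
By the inductive hypothesis, the right-hand side is at most
$$(1+Cm\theta^q)^{|Z|-1}\big(N(S)^q+Cm\theta^qN(S)^q\big).\qedhere$$
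\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-key}]
Choosing first $q$ large, then $t\in(0,1)$ small, and then $c>0$ small, we arrange that
$$(1+Cm\theta^q)\big(t^{-c}(1+t)\big)^{mq}<e^\varepsilon.$$
Suppose that for every $\oA\in\cA$, all sets $\oA$-shattered by $S$ have fewer than $c|Z|$ elements. Then
$$N_\oA(S)\le\sum_{J\subseteq Z}t^{|J|-c|Z|}=\big(t^{-c}(1+t)\big)^{|Z|}$$
for all $\oA\in\cA$, and Lemma~\ref{L-count} gives $W(S)<e^{\varepsilon|Z|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}

\begin{proof}
(1). By Lemma~\ref{L-convex} it remains to show that a point $\omu=(\mu_1,\dots,\mu_k)$ of $\cM(X)^k\setminus\cco(\IE_k(X))$ is not an IE-tuple.

There are $f_1,\dots,f_k\in C(X)$ such that
$$\mu_j(f_j)=1\ \text{ for all }j\in[k],\qquad\sum_{j\in[k]}f_j(x_j)\le-1\ \text{ on }\IE_k(X).$$
Indeed, take $h_j$ as in Section~\ref{SS-convex} for $P=\IE_k(X)$, and put $f_j=1+b(h_j-\mu_j(h_j))$ with $b$ large. (Should $P$ be empty, put $f_j=1$.) Let $g_j=e^{\lambda f_j}$ with $\lambda>0$. Uniformly on $\IE_k(X)$ we have $\sum_jg_j(x_j)\le k-\lambda+O(\lambda^2)$ as $\lambda\to0$. So we may fix $\lambda$ such that the compact set
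$$H=\Big\{(x_1,\dots,x_k)\in X^k:\sum_{j\in[k]}g_j(x_j)\ge k\Big\}$$
contains no IE-tuple. Then $H$ is covered by finitely many open boxes $A_1\times\cdots\times A_k$ with $\oI(\oA)=0$. Let $\cA$ be the family of these tuples $\oA$. Condition \eqref{E-hyp} holds with $Y=X$, and Lemma~\ref{L-key} provides a $c>0$ for $\varepsilon=\lambda/2$.

The set $U_j=\{\nu\in\cM(X):\nu(f_j)>1/2\}$ is a neighborhood of $\mu_j$. Suppose that $\oU=(U_1,\dots,U_k)$ has $\oI(\oU)>0$. By Lemma~\ref{L-Folner} there is an $F\in\cF(\Gamma)$ with
\begin{equation} \label{E-small}
\varphi_\oA(F)<c\,\oI(\oU)|F|\quad\text{for all }\oA\in\cA.
\end{equation}
Take an independence set $Z\subseteq F$ for $\oU$ with $|Z|\ge\oI(\oU)|F|$. For each $\psi:Z\to[k]$ there is a $\nu\in\cM(X)$ with $s\nu\in U_{\psi(s)}$ for all $s\in Z$, and hence
$$\int_X\sum_{s\in Z}f_{\psi(s)}(sx)\,d\nu(x)=\sum_{s\in Z}(s\nu)(f_{\psi(s)})>\frac{|Z|}{2}.$$
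So some $x\in X$ satisfies $\prod_{s\in Z}g_{\psi(s)}(sx)\ge e^{\lambda|Z|/2}$. It follows that the set $S=\{(sx)_{s\in Z}:x\in X\}$ has $W(S)\ge e^{\varepsilon|Z|}$. By Lemma~\ref{L-key}, for some $\oA\in\cA$ there is a $J\subseteq Z$ with $|J|\ge c|Z|$ that is $\oA$-shattered by $S$. This says that $J$ is an independence set for $\oA$, which contradicts \eqref{E-small}. Hence $\oI(\oU)=0$, and $\omu$ is not an IE-tuple.

(2). The points of $X^k$ are extreme in $\cM(X)^k$. Together with (1) and Milman's theorem, this gives
$$\IE_k(X)\subseteq\IE_k(\cM(X))\cap X^k\subseteq\ext\IE_k(\cM(X))\subseteq\IE_k(X).$$

(3). The map $\mu\mapsto(\mu^{(1)},\dots,\mu^{(k)})$ is continuous on the compact set $\cM(\IE_k(X))$. It sends the dense subset of finitely supported measures onto the convex hull of $\IE_k(X)$. So its image is $\cco(\IE_k(X))$, and (3) follows from (1).
\end{proof}

\section{The combinatorial lemma of Li and Liu} \label{S-LL}

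Li and Liu also apply \cite[Lemma 1.8]{LL} to measure IE-tuples, to IN-tuples and their measure version, and to embeddings into $\ell_\infty^m$. We show that this lemma is a consequence of Lemma~\ref{L-key}, so the argument above serves for those applications too. For a set $Z$ with $n$ elements, let $\sR(Z,k)$ consist of the maps $\psi:Z\to[k]$ with $\big||\psi^{-1}(j)|-n/k\big|<1$ for all $j\in[k]$.

\begin{corollary}[Li--Liu] \label{C-LL}
Given $k\in\Nb$, $0<r<R\le C$ and $1<p\le\infty$, there are $c,n_0>0$ and a finite set $T\subseteq\{t\in\Rb^k:\frac1k\sum_jt_j\ge r\}$ with the following property. Let $|Z|=n\ge n_0$, and for each $\psi\in\sR(Z,k)$ let $f_\psi:Z\to\Rb$ satisfy $\|f_\psi\|_p\le C$ and $\sum_zf_\psi(z)\ge Rn^{1-1/p}$. Then there are $t\in T$ and $J\subseteq Z$ with $|J|\ge cn$ such that each $\sigma:J\to[k]$ has an extension $\psi\in\sR(Z,k)$ with $f_\psi(z)\ge t_{\sigma(z)}n^{-1/p}$ for all $z\in J$.
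\end{corollary}
\begin{proof}
Put $\eta=(R-r)/4$. Choose $M\in\eta\Zb$ with $M\ge C$, and with $C^pM^{1-p}\le\eta$ if $p<\infty$. Let
$$D=\eta\Zb\cap[-kM,M],\qquad T=\Big\{t\in D^k:\frac1k\sum_{j\in[k]}t_j\ge r\Big\}.$$
On the finite set $Y=[k]\times D$ define $g_j(i,v)=e^{\lambda(v-r)}$ if $i=j$, and $g_j(i,v)=0$ otherwise. Let $\cA$ consist of the tuples of singletons $(\{(1,t_1)\},\dots,\{(k,t_k)\})$ for $t\in T$. Consider a point $(x_j)=((i_j,v_j))$ of $Y^k$ outside the corresponding boxes. If $i_j\ne j$ for some $j$, then $\sum_jg_j(x_j)\le k-1$ at $\lambda=0$. Otherwise $\sum_j(v_j-r)<0$, so at $\lambda=0$ the sum $\sum_jg_j(x_j)$ equals $k$ and has negative derivative. As $Y$ is finite, we may fix $\lambda>0$ for which \eqref{E-hyp} holds. Take $c$ from Lemma~\ref{L-key} for $\varepsilon=\lambda\eta$, and take $n_0$ such that $(n+1)^k\le e^{\varepsilon n}$ for all $n\ge n_0$.

Now let $Z$ and $f_\psi$ be given. The function $u_\psi=n^{1/p}f_\psi$ has mean at least $R$ on $Z$. Its truncation $\min(u_\psi,M)$ has mean at least $R-\eta$: for $p=\infty$ nothing is cut off, and for $p<\infty$ we remove at most $|u_\psi|^pM^{1-p}$, whose mean is at most $\eta$. Let $v_\psi(z)$ be the largest element of $D$ not exceeding $u_\psi(z)$, or $-kM$ if there is none. Then $v_\psi\ge\min(u_\psi,M)-\eta$, so $v_\psi$ has mean at least $r+2\eta$.

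The expansion of $k^n$ as a sum of multinomial coefficients has at most $(n+1)^k$ terms, and the most balanced term is the largest. Hence $|\sR(Z,k)|\ge k^n(n+1)^{-k}$. So the set $S=\{(\psi(z),v_\psi(z))_{z\in Z}:\psi\in\sR(Z,k)\}$ satisfies
$$W(S)\ge(n+1)^{-k}e^{2\lambda\eta n}\ge e^{\varepsilon n}.$$
By Lemma~\ref{L-key} there are $t\in T$ and $J\subseteq Z$ with $|J|\ge cn$ such that each $\sigma:J\to[k]$ extends to some $\psi\in\sR(Z,k)$ with $v_\psi(z)=t_{\sigma(z)}$ on $J$. Every coordinate of $t$ is at least $kr-(k-1)M>-kM$. Therefore $u_\psi(z)\ge v_\psi(z)=t_{\sigma(z)}$ on $J$.
\end{proof}

\end{document}
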